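\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\A{{\mathbb A}}
\def\Gm{{\mathbb G}_{\mathrm m}}
\def\QQ{\overline{\mathbb Q}}
\def\hh{{\mathbf h}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}

\title[Short proofs of two theorems of Matsuzawa]
{Short proofs of two theorems of Matsuzawa on the Kawaguchi--Silverman conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Matsuzawa's theorem that the conjectures of Shibata and of Kawaguchi--Silverman hold on a class of varieties containing all Mori dream spaces and varieties of Fano type. It consists of one matrix inequality and Northcott's theorem. We also give a short proof of his theorem on linear algebraic groups, including the case of tori, without linear forms in logarithms.
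\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f\colon X\to X$ be a surjective endomorphism of a variety over $\QQ$. The Kawaguchi--Silverman conjecture \cite{sil,ks3} says that heights along a Zariski dense orbit grow at the exponential rate $\delta_f$, the dynamical degree. For projective $X$ and $\delta_f>1$, Shibata \cite{shi} made the stronger conjecture that, over each number field, the points whose heights grow more slowly than the maximal rate are not dense.

The main theorem of Matsuzawa's paper \cite[Theorem 4.1]{mat} establishes both conjectures when $\Pic(X)_\Q\simeq N^1(X)_\Q$ and finitely many semi-ample divisors generate the nef cone. A second theorem \cite[Theorem 6.1]{mat} treats linear algebraic groups. We reprove both at full strength, using no result of \cite{mat}. The part of \cite{mat} on the minimal model program is not discussed.

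In \S\ref{sec:def} we state the conjectures, and in \S\ref{sec:pre} we list the textbook facts that we use.

In \S\ref{sec:shi} we prove the main theorem. The proof in \cite{mat} identifies $\delta_f$ with an eigenvalue of $f^*$ by Birkhoff's Perron--Frobenius theorem and passes to an iterate fixing the extremal nef rays. It then descends this iterate along the fibration of each ray and forms canonical heights on the bases. The descent can be avoided by applying a weak Northcott property to an eigendivisor; see \cite[Proposition 3.6]{mat}, the survey \cite{survey}, and the treatment of the same varieties in \cite{mmsz}. This is the shortest earlier route that we know. To reach Shibata's conjecture it still needs the iterate, an eigendivisor for $\delta_f$, its canonical height, the value of Shibata's exponent $l_f$, and a comparison of the conjecture for $f$ and for the iterate.

Our proof has none of these steps. We write $f^*$ as a non-negative matrix $A$ on arbitrary base point free generators of the nef cone, with heights $h_1,\dots,h_r$, and show that
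\[
\min_i h_i(x)-C\ \le\ \frac{\sum_i h_i(f^n(x))}{\|A^n\|}\ \le\ \max_i h_i(x)+C.
\]
Slow growth therefore forces some $h_i(x)\le C$, and Northcott's theorem applies. The telescoping sum behind this inequality is Tate's (cf.\ \cite{cs}). Vectors of heights were used by Baragar \cite{bar}, by Kawaguchi and Silverman for Jordan blocks \cite{ks1}, and by Matsuzawa for upper bounds \cite{ma}. The final use of Northcott's theorem is as in \cite[Corollary 2.3]{shi}. What we add is that non-negativity of $A$ gives the lower bound together with the upper bound.

In \S\ref{sec:grp} we treat linear algebraic groups. The proof in \cite{mat} reduces to tori through equivariant resolution, Levi subgroups, the big cell and Steinberg's theorem on stable Borel subgroups. It then quotes Silverman's theorem on tori \cite{sil}, which is proved there with Baker's theorem. We replace the reduction by the observation that $f$ preserves the characteristic polynomial of the adjoint representation. For tori we apply to the ring $\Z[f]$ the lattice argument, due to Cassels, which shows that the N\'eron--Tate height is positive definite (cf.\ \cite[VIII.9]{aec}). Linear relations among the iterates of $f$ were used for abelian varieties in \cite{shi}.

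\vspace{15pt}
{\bf Notation.}
\begin{itemize}
\item We work over $\QQ$. Divisors are Cartier, and $N^1(X)$ is the group of their numerical classes.
\item $h\ge0$ is the absolute logarithmic height on a projective space, and $h(a)=h(1:a)$ for $a\in\QQ^N$.
\item For a matrix or vector $M$, $\|M\|$ is the sum of the absolute values of its entries. Thus $\|MM'\|\le\|M\|\,\|M'\|$.
\item $a\ll b$ means $a\le cb$ for a constant $c>0$, and $a\asymp b$ means $a\ll b\ll a$.
\end{itemize}

\section{Arithmetic degree and the two conjectures}\label{sec:def}

Let $X$ be a normal projective or a smooth quasi-projective variety of dimension $d>0$, and let $f\colon X\to X$ be a surjective morphism. Put $\overline X=X$ in the first case, and let $\overline X$ be a smooth projective compactification in the second. Fix an ample divisor $H$ on $\overline X$ and an associated height $h_X\ge1$.

\subsection{Dynamical degrees}
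The dynamical degree of $f$ is
\[
\delta_f=\lim_{n\to\infty}\bigl((f^n)^*H\cdot H^{d-1}\bigr)^{1/n},
\]
where $f^n$ is regarded as a rational self-map of $\overline X$. The limit exists and depends neither on $H$ nor on the birational model \cite{dang}.

\subsection{Arithmetic degrees}
The arithmetic degree at $x\in X(\QQ)$ is
\[
\alpha_f(x)=\lim_{n\to\infty}h_X(f^n(x))^{1/n}.
\]
Its existence and value do not depend on $\overline X$, $H$ or $h_X$ (\cite[Proposition 12]{ks3}, \cite[Theorem 3.4]{mss}).

\begin{conj}[Kawaguchi--Silverman]\label{ksc}
If $x\in X(\QQ)$ has Zariski dense orbit, then $\alpha_f(x)$ exists and equals $\delta_f$.
\end{conj}

\begin{defn}[\cite{shi}]\label{def:ach}
Suppose that $X$ is projective, that $\delta_f>1$, and that $X$ and $f$ are defined over a number field $k$. Let $l_f$ be the least integer $l\ge0$ such that $h_X(f^n(x))/(n^l\delta_f^n)$ is bounded in $n\ge1$ for each $x\in X(\QQ)$. For a number field $K\supset k$, put
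\[
\underline h_f(x)=\liminf_{n\to\infty}\frac{h_X(f^n(x))}{n^{l_f}\delta_f^n},
\qquad
Z_f(K)=\{x\in X(K)\mid \underline h_f(x)=0\}.
\]
\end{defn}

Any two choices of $h_X$ have bounded ratio, so they give the same $l_f$ and $Z_f(K)$. Shifting $n$ by one shows that $\underline h_f\circ f=\delta_f\underline h_f$.

\begin{conj}[Shibata]\label{shibata}
In the setting of Definition \ref{def:ach}, for each $K$ there is a closed subset $V\subsetneq X$ with $f(V)\subset V$ and $Z_f(K)\subset V$.
\end{conj}

\section{Preliminaries}\label{sec:pre}

The main theorem needs three standard facts. For the first two, see \cite[Theorems B.2.3 and B.3.2]{hs}.

\begin{itemize}
\item[(N)] \emph{Northcott's theorem.} A projective space has only finitely many points of bounded degree and bounded height.
\item[(W)] \emph{Weil's height machine.} For projective $X$, there is a linear map $D\mapsto h_D$ from $\Pic(X)_\R$ to real functions on $X(\QQ)$ modulo bounded functions. It commutes with pull-back by morphisms, and $h_{\mathcal O(1)}=h$ on a projective space.
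\item[(J)] If a square matrix $A$ satisfies $\|A^n\|^{1/n}\to\rho>0$, then $\|A^n\|\asymp n^l\rho^n$ for $n\ge1$, with an integer $l\ge0$. This is read off from the Jordan form: $l+1$ is the largest size of a block whose eigenvalue has modulus $\rho$.
\end{itemize}

In \S\ref{sec:grp} we also use the following facts on a connected linear algebraic group $G$ in characteristic zero (\cite[13.4, 15.3, 17.5, 19.2]{hum}, \cite[Chapter 14]{mil}).

\begin{itemize}
\item[(G1)] The kernel of $\Ad\colon G\to\GL(\Lie G)$ is the center of $G$.
\item[(G2)] If $G$ is unipotent, then it is nilpotent, and $\exp\colon\Lie G\to G$ is an isomorphism of varieties compatible with homomorphisms.
\item[(G3)] If $G$ is nilpotent, then $G=T\times U$, where $T$ is a torus and $U$ is unipotent. They are the sets of semisimple and of unipotent elements, so every group endomorphism preserves them.
\end{itemize}

\section{Shibata's conjecture}\label{sec:shi}

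\begin{thm}[{\cite[Theorem 4.1]{mat}}]\label{main}
Let $X$ be a normal projective variety over $\QQ$ with $\Pic(X)_\Q\simeq N^1(X)_\Q$, and suppose that finitely many semi-ample integral divisors generate its nef cone. Then Conjectures \ref{shibata} and \ref{ksc} hold for every surjective morphism $f\colon X\to X$ with $\delta_f>1$.
\end{thm}

\subsection{The height inequality}
Let $D_1,\dots,D_r$ be semi-ample generators of the nef cone; they need not be extremal or linearly independent. Discarding the numerically trivial ones and taking multiples, we may assume that $\mathcal O(D_i)=\varphi_i^*\mathcal O(1)$ for non-constant morphisms $\varphi_i\colon X\to\P^{N_i}$. Put $h_i=h\circ\varphi_i\ge0$, and let $\hh$ be the column vector with entries $h_1,\dots,h_r$. The divisor $H=\sum D_i$ is interior to the nef cone, hence ample, so we may take $h_X=1+\|\hh\|$.

Each $f^*D_i$ is nef. Hence there is a real matrix $A=(a_{ij})$ with
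\begin{equation}\label{eq:A}
f^*D_i=\sum_j a_{ij}D_j\quad\text{in }N^1(X)_\R=\Pic(X)_\R,\qquad a_{ij}\ge0.
\end{equation}

\begin{lem}\label{key}
We have $\|A^n\|\asymp n^l\delta_f^n$ for some integer $l\ge0$. Moreover, there is a constant $C$ such that, for all $x\in X(\QQ)$ and $n\ge1$,
\begin{equation}\label{eq:key}
\min_i h_i(x)-C\ \le\ \frac{\|\hh(f^n(x))\|}{\|A^n\|}\ \le\ \max_i h_i(x)+C.
\end{equation}
\end{lem}

\begin{proof}
Since $\varphi_j$ is non-constant, $D_j$ is linearly equivalent to a non-zero effective divisor, so $(D_j\cdot H^{d-1})>0$. As $A^n$ has non-negative entries,
\[
\bigl((f^n)^*H\cdot H^{d-1}\bigr)=\sum_{i,j}(A^n)_{ij}\,(D_j\cdot H^{d-1})\asymp\|A^n\|.
\]
Thus $\|A^n\|^{1/n}\to\delta_f$, and (J) gives the first assertion.

By \eqref{eq:A} and (W), the function $\mathbf e=\hh\circ f-A\hh$ is bounded. We have
\[
\hh(f^n(x))-A^n\hh(x)=\sum_{j=0}^{n-1}A^j\,\mathbf e(f^{n-1-j}(x)).
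\]
Since $\delta_f>1$, we also have $\sum_{j<n}\|A^j\|\ll n^l\sum_{j<n}\delta_f^j\ll\|A^n\|$. Therefore
\begin{equation}\label{eq:tel}
\|\hh(f^n(x))-A^n\hh(x)\|\le C\|A^n\|
\end{equation}
with $C$ independent of $x$ and $n$. Finally, by non-negativity,
\[
\frac{\|A^n\hh(x)\|}{\|A^n\|}=\frac{\sum_{i,j}(A^n)_{ij}\,h_j(x)}{\sum_{i,j}(A^n)_{ij}}
\]
is a weighted average of the $h_j(x)$. This proves \eqref{eq:key}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The upper bound in \eqref{eq:key} shows that $l_f$ exists and $l_f\le l$. The lower bound then shows that $\underline h_f(x)>0$ whenever $\min_i h_i(x)>C$. Hence
\[
Z_f(K)\subset\bigcup_{i=1}^r\varphi_i^{-1}\bigl(\{y\in\P^{N_i}(K')\mid h(y)\le C\}\bigr),
\]
where $K'\supset K$ is a number field over which the $\varphi_i$ are defined. By (N), the right side is a finite union of fibers of non-constant morphisms. So the Zariski closure $V$ of $Z_f(K)$ is not $X$. Since $f$ maps $Z_f(K)$ into itself, $f(V)\subset V$. This is Conjecture \ref{shibata}.

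If $x$ has dense orbit, choose $K$ with $x\in X(K)$. Then $x\notin V$, so $\underline h_f(x)>0$. Thus $h_X(f^n(x))\asymp n^{l_f}\delta_f^n$, and $\alpha_f(x)=\delta_f$. \qed

\medskip
The proof is now complete. The next two remarks recover known refinements of the theorem.

\begin{rmk}
Since (N) holds for points of bounded degree, the same proof shows that the zeros of $\underline h_f$ of bounded degree are not dense. As $\alpha_f(x)<\delta_f$ implies $\underline h_f(x)=0$, this contains the theorem of \cite{mmsz} for these varieties.
\end{rmk}

\begin{rmk}
Proposition 4.7 of \cite{mat} adds that $Z_f(K)$ is Zariski closed in $X(K)$. To see this, choose one $D_i$ on each extremal ray, as is done there. Since $f^*$ permutes these rays, we may choose $A$ so that some power of it is diagonal. Then $l=0$, and the $j$-th column sum of $A^n$ is $\asymp\lambda_j^n$, where $\max_j\lambda_j=\delta_f$. Put $J=\{j\mid\lambda_j=\delta_f\}$ and $w=\sum_{j\in J}h_j$. By \eqref{eq:tel}, $1+\underline h_f\asymp1+w$ on $X(\QQ)$. So there is a constant $B$ such that $\underline h_f(x)=0$ if and only if $w(f^n(x))\le B$ for all $n\ge0$. By (N), the condition $w\le B$ is cut out on $X(K)$ by a finite union $W$ of fibers of $(\varphi_j)_{j\in J}$. Hence $Z_f(K)=X(K)\cap\bigcap_{n\ge0}f^{-n}(W)$.
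\end{rmk}

\section{Linear algebraic groups}\label{sec:grp}

\begin{thm}[{\cite[Theorem 6.1]{mat}}]\label{grp}
Conjecture \ref{ksc} holds for every surjective group endomorphism $f$ of a connected linear algebraic group $G$ over $\QQ$.
\end{thm}

For $t\in\Gm^r$ and an integer $r\times r$ matrix $P=(p_{ij})$, let $t^P\in\Gm^r$ be the point with $i$-th coordinate $\prod_jt_j^{p_{ij}}$. Put $h_T(t)=\sum_ih(t_i)$.

\subsection{Endomorphisms with a dense orbit}
For solvable groups, the splitting $G=T\times U$ below is \cite[Proposition 6.3]{mat}.

\begin{lem}\label{split}
Let $G$ and $f$ be as in Theorem \ref{grp}, and suppose that $f$ has a dense orbit. Then there is an isomorphism of varieties $G\simeq\Gm^r\times\A^s$ under which
\[
f(t,y)=(t^A,Ly),
\]
where $A$ is an integer matrix with $\det A\ne0$ and $L\in\GL_s(\QQ)$.
\end{lem}

\begin{proof}
The differential $df\colon\Lie G\to\Lie G$ is invertible, because $f$ is surjective and the characteristic is zero. Differentiating $f(gzg^{-1})=f(g)f(z)f(g)^{-1}$ at $z=1$ gives
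\[
\Ad(f(g))=df\circ\Ad(g)\circ df^{-1}.
\]
So the characteristic polynomial of $\Ad(g)$ is constant along orbits. One orbit is dense, so this polynomial is constant on $G$. Evaluating at $g=1$ shows that $\Ad(G)$ is unipotent. By (G1) and (G2), $G$ is nilpotent. By (G3), $G=T\times U$ and $f=f|_T\times f|_U$, where both factors are surjective. The first is a monomial map, and $\exp$ identifies the second with its differential.
\end{proof}

\begin{lem}\label{torus}
Let $A$ be an integer $r\times r$ matrix and $t\in\Gm^r(\QQ)$. If $\{t^{A^n}\mid n\ge0\}$ is Zariski dense, then $h_T(t^{A^n})\asymp\|A^n\|$.
\end{lem}

\begin{proof}
Let $K$ be a number field containing the $t_j$. Normalize its absolute values so that the product formula holds and $h(a)=\sum_v\max\{0,\log|a|_v\}$. Then $h(a)=\frac12\sum_v\bigl|\log|a|_v\bigr|$ for $a\in K^*$. The matrix $\Lambda=(\frac12\log|t_j|_v)_{j,v}$ has finitely many non-zero columns, and
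\[
h_T(t^P)=\|P\Lambda\|\quad\text{for every integer matrix }P.
\]
All norms on the finite-dimensional space $\R[A]$ are equivalent. So it suffices to show that the seminorm $P\mapsto\|P\Lambda\|$ is a norm on it.

The homomorphism $\Z[A]\to(K^*)^r$, $P\mapsto t^P$, is injective. Indeed, if $t^P=1$, then $(t^{A^n})^P=(t^P)^{A^n}=1$ for all $n$, and density gives $P=0$. By (N), $\|P\Lambda\|$ is therefore unbounded on every infinite subset of $\Z[A]$.

Suppose that $Q\Lambda=0$ with $0\ne Q\in\R[A]$. Since the group $\Z[A]$ spans $\R[A]$, there are $P_m\in\Z[A]$, $m\ge1$, with $P_m-mQ$ bounded. They form an infinite set, yet $P_m\Lambda=(P_m-mQ)\Lambda$ is bounded. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{grp}}
Let $x$ have dense orbit, and write $x=(t,y)$ as in Lemma \ref{split}. Compactify $G$ as $(\P^1)^r\times\P^s$. Let $H_1,\dots,H_r$ and $H_0$ be the hyperplane classes of the factors, with $H_0=0$ if $s=0$. Take $H=\sum_{j=0}^r H_j$ and $h_G(t,y)=1+h_T(t)+h(y)$.

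The polar divisor of a monomial with exponents $p_1,\dots,p_r$ has class $\sum_j|p_j|H_j$. Hence (cf.\ \cite{hp})
\[
(f^n)^*H=H_0+\sum_{i,j}|(A^n)_{ij}|\,H_j,
\qquad
\delta_f=\lim_{n\to\infty}(1+\|A^n\|)^{1/n}.
\]
Since $L$ extends to an automorphism of $\P^s$, (W) gives $h\circ L=h+O(1)$, so $0\le h(L^ny)\ll n$. The orbit of $t$ is dense in $\Gm^r$, so Lemma \ref{torus} yields
\[
1+\|A^n\|\ \ll\ h_G(f^n(x))\ \ll\ n\,(1+\|A^n\|).
\]
Taking $n$-th roots shows that $\alpha_f(x)$ exists and equals $\delta_f$. \qed

\end{document}
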